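# Characterization of the Bases of Miniversal Deformations of Lie Algebras

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $L$ be a Lie algebra of arbitrary dimension over a field $K$ of characteristic $0$. Fialowski and Fuchs proved ([FiFu], Theorems 4.5, 4.6 and Proposition 7.2) that if $n=\dim H^2(L;L)$ is finite, then $L$ has a miniversal formal deformation with base
$$R=K[[x_1,\dots,x_n]]/I,\qquad I\subset\mathfrak m^2,\tag{1}$$
where $I$ has at most $\dim H^3(L;L)$ generators. We add one more property to this conclusion and prove that the list of properties is then complete.

*Given an algebra (1) and an integer $q\ge0$, there is a Lie algebra with miniversal base $R$ and $\dim H^3(L;L)=q$ if and only if $I$ can be generated by $q$ elements and every derivation of the field $K$ extends to a derivation of $R$* (Theorem 5.3).

The new condition is a strong restriction over $\mathbb C$. For algebraically closed $K$ we solve it explicitly (Theorem 6.1). The bases are exactly the algebras with equations $f(x;\tau+u)=0$, where $f$ is a system of power series in $x$ whose coefficients are algebraic functions over $\mathbb Q$, expanded at a generic point $\tau$. Each of them is the base of a *universal* deformation of a locally finite Lie algebra of countable dimension.

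Theorem 5.3 is deduced from a description of the whole deformation complex, which needs no finiteness assumptions.

*Over any field $K$ of characteristic $0$, a differential graded Lie algebra (DGLA) is quasi-isomorphic to the deformation complex of a Lie algebra if and only if it has no cohomology below degree $-1$ and is quasi-isomorphic to the isotropy algebra of a transitive Lie algebroid over $K$* (Theorem 4.3).

The existence of miniversal deformations goes back to Schlessinger [Sch], and the construction of [FiFu] was extended to infinity algebras in [FiP]. For finite-dimensional $L$ the base is the completed local ring of a slice in the scheme of Lie brackets [CP]. It is therefore algebraizable, so infinite dimension is unavoidable in our theorems.

The closest published realization results known to us concern other objects. Vakil [V] realized all singularities of finite type over $\mathbb Z$, up to smooth factors, on many moduli spaces. Dorobisz [D] and Eardley–Manoharmayum [EM] realized all complete Noetherian local rings with finite residue field as deformation rings of representations of profinite groups.

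Our use of acyclic algebras is in the spirit of the Kan–Thurston theorem [KT]. The passage from a diagram to a single algebra follows an idea of Gerstenhaber and Schack [GS]. Other borrowed ideas are credited where they are used. The Lie algebras of Theorems 4.3 and 5.3 have uncountable dimension. We obtain countable dimension only in Theorem 6.1, where $H^3$ is not controlled.

Section 1 introduces algebroids and a criterion for recognizing a deformation complex. Section 2 turns diagrams of vector spaces into modules over an acyclic Lie algebra. Section 3 attaches a diagram of Lie algebras to an algebroid and computes its cohomology. These are combined in Section 4. Sections 5 and 6 describe the bases, and Section 7 works out a family of examples.

## 1. Deformation complexes and algebroids

**1.1.** Tensor products are over $K$ unless otherwise indicated, and $\operatorname{Der}K$ is the space of all derivations of the field $K$. Differentials have degree $+1$. The Koszul sign rule is used tacitly, also in the meaning of $\Lambda$, $\operatorname{Sym}$ and skew-symmetry. We write $\simeq$ for a chain of quasi-isomorphisms of DGLAs.

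For a DGLA $\mathfrak h$ and a dg module $M$, let $C(\mathfrak h;M)=\operatorname{Hom}(\operatorname{Sym}(\mathfrak h[1]),M)$ be the Chevalley–Eilenberg complex. It preserves quasi-isomorphisms in both arguments. The *deformation complex* $\mathcal D(\mathfrak h)=C(\mathfrak h;\mathfrak h)[1]$ is a DGLA under the Nijenhuis–Richardson bracket. Thus $H^i(\mathcal D(L))=H^{i+1}(L;L)$.

We call $\mathfrak h$ *acyclic* if $H^*(\mathfrak h;K)=K$. A complex with zero cohomology will be called *exact*. We use three standard facts.

* An extension of acyclic Lie algebras is acyclic.
* If $\mathfrak n\subset\mathfrak h$ is an ideal and $H^*(\mathfrak n;M)=0$, then $H^*(\mathfrak h;M)=0$. No boundedness is needed, since the Hochschild–Serre filtration is complete.
* If a central element of a Lie algebra acts invertibly on $M$, the cohomology with coefficients in $M$ vanishes.

**1.2. Definition 1.1.** A *transitive algebroid* over $K$ is a complex $\mathfrak a$ of $K$-vector spaces, with a structure of DGLA over $\mathbb Q$ and a surjective $K$-linear DGLA homomorphism $\rho\colon\mathfrak a\to\operatorname{Der}K$, such that
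$$[a,\lambda b]=\rho(a)(\lambda)\,b+\lambda[a,b],\qquad\lambda\in K.$$
Here $\operatorname{Der}K$ is placed in degree $0$. The kernel of $\rho$ is a DGLA over $K$, called the *isotropy algebra*.

**Proposition 1.2.** *For every Lie algebra $L$, the DGLA $\mathcal D(L)$ is the isotropy algebra of a transitive algebroid.*

*Proof.* Replace $\mathcal D^0(L)=\operatorname{End}L$ by the space of pairs $(a,D)$, where $D\in\operatorname{Der}K$ and $a\colon L\to L$ is an additive map with $a(\lambda l)=D(\lambda)l+\lambda a(l)$. Put $\rho(a,D)=D$. The Nijenhuis–Richardson bracket of $a$ with a $K$-multilinear cochain is again $K$-multilinear. Hence the bracket and the differential extend, and they satisfy the identities of Definition 1.1. Applying $D$ to the coordinates in a basis of $L$ shows that $\rho$ is onto. ∎

**1.3. Lemma 1.3.** *Let $\mathfrak j$ be an ideal of a DGLA $\mathfrak e$. Suppose that the cohomology of the complex $\mathfrak j$ is an acyclic Lie algebra $L$ in degree $0$, and that $H^*(\mathfrak j;\mathfrak e)=0$. Then $\mathcal D(L)\simeq\mathfrak e/\mathfrak j$.*

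*Proof.* Let $\mathfrak h_1\to\mathfrak h_2$ be an injective or surjective quasi-isomorphism. Both maps $\mathcal D(\mathfrak h_i)\to C(\mathfrak h_1;\mathfrak h_2)[1]$ are quasi-isomorphisms, and one of them is onto. Their fibre product is therefore a DGLA quasi-isomorphic to both $\mathcal D(\mathfrak h_i)$. Applying this to $L\leftarrow\tau_{\le0}\mathfrak j\to\mathfrak j$ gives $\mathcal D(L)\simeq\mathcal D(\mathfrak j)$.

The cone $\mathfrak e\ltimes\mathfrak j[1]$ of the inclusion is a DGLA quasi-isomorphic to $\mathfrak e/\mathfrak j$. It maps to $\mathcal D(\mathfrak j)$: elements of $\mathfrak e$ give derivations, and elements of $\mathfrak j[1]$ give cochains without arguments. This map is a quasi-isomorphism if the subcomplex $\mathfrak e\oplus C^{\ge1}(\mathfrak j;\mathfrak j)$ of $C(\mathfrak j;\mathfrak e)$ is exact, where the superscript counts arguments. But $C(\mathfrak j;\mathfrak e)$ is exact by assumption. The quotient $C^{\ge1}(\mathfrak j;\mathfrak e/\mathfrak j)$ is exact because $\mathfrak j$ is acyclic and acts trivially on $\mathfrak e/\mathfrak j$. ∎

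## 2. Diagrams as modules over an acyclic Lie algebra

**2.1.** Let $\mathcal C$ be a small category with a terminal object. A *diagram* is a covariant functor to $K$-vector spaces. Diagrams are tensored pointwise.

Let $\Pi$ be the set of functors $p\colon J\to\mathcal C$, where $J$ is a non-empty finite subset of the ordered set $\mathbb N$. Write $p\le q$ if $p$ is a restriction of $q$. The formula $\pi(p)=p(\max J)$ defines a functor $\pi\colon\Pi\to\mathcal C$.

**Lemma 2.1.** *For all diagrams $M,M'$ on $\mathcal C$ one has $\operatorname{Ext}^*_{\mathcal C}(M,M')=\operatorname{Ext}^*_\Pi(\pi^*M,\pi^*M')$. In particular, the nerve of $\Pi$ has $H^*(\Pi;K)=K$.*

*Proof.* It suffices to show that the derived left Kan extension of $\pi^*M$ is $M$ for the projective generators $M=K[\operatorname{Hom}(c,-)]$. Its value at $c'$ is the homology of the poset of triples $(p,\ c\to\pi p,\ v\colon\pi p\to c')$. So we must show that the triples with a given composite $f\colon c\to c'$ form a contractible poset.

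Given finitely many such triples, choose $m\in\mathbb N$ larger than all the elements of their domains. Extend each $p$ by placing $c'$ at $m$, by means of $v$, and use the factorization $(f,\mathrm{id})$. This operation preserves order. Its result dominates both the original triple and the triple consisting of $c'$ at $m$ alone. Hence the inclusion of every finite subposet is null-homotopic.

The last assertion is the case $M=M'=K$. ∎

**2.2.** Let $P_p$ be the projective diagram on $\Pi$ which is $K$ at all $q\ge p$ and $0$ elsewhere. Every upper bound of $p$ and $q$ dominates exactly one minimal upper bound. Hence $P_p\otimes P_q$ is a sum of diagrams $P_r$. Put
$$F=\bigoplus_{p\in\Pi}P_p^{\oplus\mathbb N},\qquad\mathcal E=(\operatorname{End}F)^{\rm op}.$$
All the diagrams $F^{\otimes n}$, $n\ge1$, are projective. If $e_p$ is the projector onto one copy of $P_p$, then $F(p)=e_p\mathcal E$ is a projective right $\mathcal E$-module.

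Since $F\cong F^{\oplus m}$, we have $\mathcal E\cong M_m(\mathcal E)$ for all $m$. The bimodule $Y=\operatorname{Hom}(F,F^{\oplus\mathbb N})$ is free of rank one on one side, and $Y\cong\mathcal E\oplus Y$. The endomorphism of Hochschild homology induced by $Y$ thus satisfies $Y_*=\mathrm{id}+Y_*$. So the Hochschild homology of $\mathcal E$ vanishes, and by Connes' exact sequence so does its cyclic homology (see [Lo]).

Let $\mathfrak s$ be $\mathcal E$ with the commutator bracket. Put $\mathcal E_n=\mathcal E^{\otimes n}\rtimes S_n$, and let $\epsilon\in K[S_n]$ be the symmetrizer. For an $\mathcal E_n$-module $X$, the algebra $\mathfrak s$ acts on $\epsilon X$ by the Leibniz rule.

**Lemma 2.2.** (i) *The Lie algebra $\mathfrak s$ is acyclic.*

(ii) *$\operatorname{Ext}^*_{\mathcal E_n}(X,Y)=\operatorname{Ext}^*_{\mathfrak s}(\epsilon X,\epsilon Y)$ for all $\mathcal E_n$-modules $X,Y$.*

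(iii) *$H^*(\mathfrak s;\mathfrak s)=K\cdot1$, in degree $0$.*

*Proof.* We claim that for $n\ge0$ multiplication gives a quasi-isomorphism
$$\mathcal E_n\epsilon\otimes^{\mathbf L}_{U\mathfrak s}\epsilon\mathcal E_n\to\mathcal E_n.\tag{2}$$
The argument is that of Loday–Quillen, Tsygan and Goodwillie [LQ], [T], [Go]. The left side is the chain complex of $\mathfrak s$ with coefficients in $\mathcal E^{\otimes n}\otimes\mathcal E^{\otimes n}$. Write $\mathcal E=M_m(\mathcal E')$ with $\mathcal E'\cong\mathcal E$. The subalgebra $\mathfrak{gl}_m(K)$ acts semisimply on this complex and trivially on its homology, so we may pass to coinvariants.

In degrees $j\le m-n$, the fundamental theorems of invariant theory describe the coinvariants by complete contractions of $n+j$ row indices with $n+j$ column indices. A contraction arranges the $j$ arguments into some cycles and $n$ paths. Each path joins a factor of the first $\mathcal E^{\otimes n}$ to a factor of the second. The differential multiplies neighbours. In these degrees the complex is therefore
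$$M_m(K)^{\otimes n}\otimes K[S_n]\otimes\operatorname{Bar}(\mathcal E')^{\otimes n}\otimes\operatorname{Sym}(C^\lambda(\mathcal E')[1]).$$
Here $\operatorname{Bar}(\mathcal E')$ is the bimodule bar resolution of $\mathcal E'$, and $C^\lambda(\mathcal E')$ is the cyclic complex, which is exact. As $m$ is arbitrary, the homology is concentrated in degree $0$. There it is $\mathcal E^{\otimes n}\otimes K[S_n]$, and multiplication identifies it with $\mathcal E_n$ up to the factor $1/n!$. This proves (2).

Statement (i) is the case $n=0$. The functor $X\mapsto\epsilon X$ has the derived left adjoint $\mathcal E_n\epsilon\otimes^{\mathbf L}_{U\mathfrak s}-$, and by (2) the counit is an isomorphism. This gives (ii).

For $n=1$, (2) shows that $H^*(\mathfrak s;\mathfrak s)$ is the Hochschild cohomology $HH^*(\mathcal E;\mathcal E)$. Consider the double complex
$$\prod_{p_0\le\dots\le p_l}\operatorname{Hom}\bigl(F(p_0)\otimes\mathcal E^{\otimes j},F(p_l)\bigr),\qquad j,l\ge0.$$
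Since $F$ is projective, its cohomology in the $l$-direction is the Hochschild complex of $\mathcal E$. For $p\le q$ we have $\operatorname{Ext}^*_{\mathcal E}(F(p),F(q))=\operatorname{Hom}(P_q,P_p)=K$. So its cohomology in the $j$-direction is the cochain complex of the nerve of $\Pi$. Now (iii) follows from Lemma 2.1. ∎

**2.3.** A *weighted* diagram on $\mathcal C$ is a direct sum $M=\bigoplus_{n\ge1}M_n$. Weights add in tensor products. The groups $\operatorname{Hom}$ and $\operatorname{Ext}$ of weighted diagrams are always the weight-preserving ones. Put
$$T_n(M)=\operatorname{Hom}_\Pi(F^{\otimes n},\pi^*M_n),\qquad NM=\bigoplus_{n\ge1}\epsilon\,T_n(M).$$
The space $T_n(M)$ is an $\mathcal E_n$-module. So $N$ is an exact functor to $\mathfrak s$-modules, and $1\in\mathfrak s$ acts on the $n$-th summand as $n$. Tensor product followed by symmetrization gives associative and commutative $\mathfrak s$-maps $NM\otimes NM'\to N(M\otimes M')$. Consequently $N$ takes a weighted diagram of DGLAs to a DGLA on which $\mathfrak s$ acts by derivations.

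**Proposition 2.3.** *For weighted diagrams $M^1,\dots,M^r,M$ with $r\ge1$,*
$$\operatorname{Ext}^*_{\mathcal C}(M^1\otimes\dots\otimes M^r,M)\cong\operatorname{Ext}^*_{\mathfrak s}(NM^1\otimes\dots\otimes NM^r,NM).$$
*In degree $0$ this is the map given by $N$ and the products above.*

*Proof.* We may assume that each $M^i$ has a single weight $n_i$. Using the central element $1\in\mathfrak s$, we may also assume that $M$ has the single weight $n=\sum n_i$. Put $X=\bigotimes T_{n_i}(M^i)$ and $H=\prod S_{n_i}$. Apply Lemma 2.2(ii) to the $\mathcal E_n$-module induced from the $\mathcal E^{\otimes n}\rtimes H$-module $X$. The right side becomes
$$\operatorname{Ext}^*_{\mathcal E^{\otimes n}}(X,T_n(M))^H=\operatorname{Ext}^*_\Pi(F^{\otimes n}\otimes_{\mathcal E^{\otimes n}}X,\pi^*M)^H.$$
The equality holds because both adjoint functors are exact. The evaluation map $F^{\otimes n}\otimes_{\mathcal E^{\otimes n}}X\to\bigotimes\pi^*M^i$ is $H$-invariant. It is an isomorphism, since at $p$ its source is
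$$e_p^{\otimes n}X=\bigotimes_i\operatorname{Hom}(P_p^{\otimes n_i},\pi^*M^i)=\bigotimes_iM^i(\pi p).$$
It remains to apply Lemma 2.1. ∎

## 3. Natural cochains

**3.1.** In this section $\mathfrak a$ is a transitive algebroid concentrated in degrees $\ge0$, with isotropy algebra $\mathfrak g$. Let $\mathcal U$ be its enveloping algebra. It is generated by $K$ and $\mathfrak a$, and $a\lambda-\lambda a=\rho(a)(\lambda)$ in it. With $K$ acting on the left, $\mathcal U$ is a cocommutative coalgebra. By the Poincaré–Birkhoff–Witt theorem [R], its associated graded coalgebra is $\operatorname{Sym}\mathfrak a$.

Let $X$ be a finite list of symbols of degree $0$ with positive integer weights. Let $\mathfrak f(X)$ be the free DGLA over $K$ on the complex $\bigoplus_{x\in X}\mathcal Ux$. The algebroid $\mathfrak a$ acts on it by derivations.

For a non-empty finite set $S\subset\mathbb N$, let $\mathcal K(S)$ be the exterior algebra over $\mathbb Q$ on generators $\theta_s$, $s\in S$, of degree $-1$, with $d\theta_s=1$. It is an exact complex. (Compare the form of the Dold–Kan correspondence in [CC].)

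Let $\mathcal C$ be the category of pairs $(S,X)$. A morphism is a map $S\to S'$ together with a homomorphism of DGLAs over $K$
$$\mathcal K(S)\otimes_{\mathbb Q}\mathfrak f(X)\to\mathcal K(S')\otimes_{\mathbb Q}\mathfrak f(X')$$
which preserves weights, commutes with $\mathfrak a$, and is linear over $\mathcal K(S)\to\mathcal K(S')$. The object $(\{0\},\varnothing)$ is terminal. Define
$$U(S,X)=Z^0\bigl(\mathcal K(S)\otimes_{\mathbb Q}\mathfrak f(X)\bigr),\qquad G(S,X)=\bigl(\mathcal K(S)\otimes_{\mathbb Q}\mathfrak f(X)\bigr)^{\ge0}.$$
Then $U$ is a weighted diagram of ordinary Lie algebras, and $G$ is a weighted diagram of DGLAs on which $\mathfrak g$ acts. The inclusion $U\to G$ is a quasi-isomorphism, because $\mathcal K(S)$ is exact. Note that a morphism $(S,X)\to(S',X')$ is the same as a map $S\to S'$ and an arbitrary weight-preserving map $X\to U(S',X')$.

**3.2.** Let $\mathcal P_n\subset\mathfrak f(x_1,\dots,x_n)$ be the part of degree one in each $x_a$. It is spanned by the Lie monomials in $u_1x_1,\dots,u_nx_n$ with $u_a\in\mathcal U$, and it does not depend on the weights. The next computation is of the kind used in the cohomology of algebraic theories [JP].

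**Proposition 3.1.** *Let $M=K\otimes_{\mathbb Q}U_{w_1}\otimes_{\mathbb Q}\dots\otimes_{\mathbb Q}U_{w_n}$ and $i\ge0$. Substitution gives $\operatorname{Hom}_{\mathcal C}(M,G^i)=\mathcal P_n^i$, and $\operatorname{Ext}^p_{\mathcal C}(M,G^i)=0$ for $p>0$.*

*Proof.* Only the component of $G^i$ of weight $\sum w_a$ is involved, and we suppress the others. A natural map $M\to G^i$ is determined by its value on $x_1\otimes\dots\otimes x_n$ at the object $(\{0\},\{x_1,\dots,x_n\})$. Comparing the two maps $\{0\}\to\{0,1\}$ shows that this value does not involve $\theta_0$. Doubling each $x_a$ shows that it lies in $\mathcal P_n^i$. Conversely, every element of $\mathcal P_n^i$ defines a natural map.

Regard $\Gamma=\prod_aU_{w_a}$ as a functor to abelian groups. Let $c_l$ be the object with $S=\{0,\dots,l\}$ and with generators $x_{a1},\dots,x_{al}$ of weight $w_a$, for $1\le a\le n$. It represents the functor $S^{l+1}\times\Gamma^l$. This is the set of $l$-simplices in the product of a contractible simplicial set and the classifying space $B\Gamma$. Its chains form a complex of projective diagrams with homology $K\otimes_{\mathbb Q}\Lambda^*_{\mathbb Q}\Gamma$. We get a spectral sequence
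$$\operatorname{Ext}^p_{\mathcal C}(K\otimes_{\mathbb Q}\Lambda^q_{\mathbb Q}\Gamma,G^i)\Rightarrow H^{p+q}(G^i(c_\bullet)).$$

Doubling the $a$-th factor of $\Gamma$ acts diagonalizably on both sides. Take the part on which all $n$ doublings act as $2$. On the left it is $\operatorname{Ext}^p_{\mathcal C}(M,G^i)$, in the single row $q=n$. On the right it is the cohomology of the cosimplicial space
$$l\mapsto\bigoplus_{j\ge0}\Lambda^j(\mathbb Q^{l+1})\otimes_{\mathbb Q}(\mathbb Q^l)^{\otimes n}\otimes_{\mathbb Q}\mathcal P_n^{i+j}.$$
The normalized complex of $l\mapsto\mathbb Q^{l+1}$ is $\mathbb Q\xrightarrow{\sim}\mathbb Q$. That of $l\mapsto\mathbb Q^l$ is $\mathbb Q$ in degree $1$. By the Eilenberg–Zilber theorem, the summands with $j>0$ are exact, and the summand with $j=0$ has cohomology only in degree $n$. Hence only $p=0$ contributes. ∎

**3.3.** Proposition 3.1 concerns $\mathbb Q$-multilinear maps, while deformations of a Lie algebra over $K$ involve $K$-multilinear ones. We bridge the difference by a resolution. This is where the surjectivity of $\rho$ will be used.

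Choose a Tate resolution $\chi\colon\Theta\to K$ of the multiplication map $K\otimes_{\mathbb Q}K\to K$. As a graded algebra, $\Theta=K\otimes_{\mathbb Q}A$, where $A=\operatorname{Sym}W$ and $W$ is a negatively graded vector space over the second copy of $K$. Put
$$\widetilde U=U\otimes_K\Theta=U\otimes_{\mathbb Q}A,$$
where the first tensor product uses the first copy of $K$. We regard $\widetilde U$ as a diagram of DGLAs over the second copy. The map $\chi$ induces a $K$-linear quasi-isomorphism $\widetilde U\to U$.

Consider the double complex of *natural cochains*
$$\mathcal N^n=\operatorname{Hom}_{\mathcal C}(\Lambda^n\widetilde U,G),\qquad n\ge1,$$
with the Chevalley–Eilenberg differential $\delta$ and the internal differential. Its internal degrees are $\ge0$. Every term of $\Lambda^n\widetilde U$ is a direct summand of a sum of diagrams $M$ as in Proposition 3.1. Therefore
$$\operatorname{Ext}^p_{\mathcal C}\bigl((\Lambda^n\widetilde U)^j,G^i\bigr)=0\qquad\text{for }p>0.\tag{3}$$

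Let $\varpi$ be the derivation of $U$ that multiplies $U_w$ by $w$, and let $W^*$ be the graded dual of $W$. We identify $W^*$ with the space of derivations $A\to K$ at $\chi$.

**Lemma 3.2.** *The $\delta$-cohomology of $\mathcal N$ is concentrated in $n=1$, where it equals $Z=\mathfrak a\oplus K\varpi\oplus W^*$. Here $\alpha\in\mathfrak a\oplus K\varpi$ is the cochain $x\otimes a\mapsto\chi(a)\alpha(x)$, and $\omega\in W^*$ is the cochain $x\otimes a\mapsto\omega(a)x$.*

*Proof.* Record the weight $w$ by $t^w$. Put $B_0=A[t]$ and $B=tB_0$, and extend $\chi$ by $\chi(t)=1$. By Proposition 3.1, $\mathcal N^n$ is the skew-symmetric part of $\operatorname{Hom}(B^{\otimes n},\mathcal P_n)$.

*Step 1: associative coefficients.* Replace $\mathcal P_n$ by the multilinear part of the tensor algebra on $\bigoplus\mathcal Ux_a$. The same formula for $\delta$ defines a larger complex $C$. The decomposition of the tensor algebra into symmetric powers of the free Lie algebra commutes with $\mathfrak a$, with brackets by generators, and with Lie substitutions. So it splits the complex:
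$$C=\bigoplus_{j\ge1}C_{(j)},\qquad C_{(1)}=\mathcal N.$$
An element of $C^n$ is determined by its component on the words $(u_1x_1)\cdots(u_nx_n)$, and this component is arbitrary. Hence $C^n=\operatorname{Hom}(B^{\otimes n},\mathcal U^{\otimes n})$. Skew-symmetrization takes the Hochschild differential to the Chevalley–Eilenberg differential, so in these terms
$$\begin{aligned}\delta\varphi(b_0,\dots,b_n)={}&\chi(b_0)\,1\otimes\varphi(b_1,\dots,b_n)+\sum_{a=1}^n(-1)^a\Delta_a\varphi(\dots,b_{a-1}b_a,\dots)\\&+(-1)^{n+1}\chi(b_n)\,\varphi(b_0,\dots,b_{n-1})\otimes1.\end{aligned}\tag{4}$$
Here $\Delta_a$ is the comultiplication in the $a$-th factor. We add the term $C^0=K$, on which $\delta=0$.

Suppose that $\varphi$ is skew-symmetric under simultaneous permutations of its arguments and of the factors $\mathcal U$. Then the corresponding cochain takes values in symmetrized products of the $u_ax_a$, so it lies in $C_{(n)}$.

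*Step 2: replacing $B$ by $B_0$.* Let $C_p$ be the complex (4) in which the last $p$ arguments range over $B_0$ and the others over $B$. The restriction $C_{p+1}\to C_p$ is onto. Its kernel consists of the spaces
$$\operatorname{Hom}\bigl(B^{\otimes m}\otimes(B_0/B)\otimes B_0^{\otimes p},\ \mathcal U^{\otimes(m+p+1)}\bigr),\qquad m\ge0.$$
On this kernel, only the first term of (4) and the products of two arguments of the first group survive.

Insert $t$ at each position of the first group, apply the counit to the corresponding factor $\mathcal U$, and take the alternating sum. Since $t$ is central and $\chi(t)=1$, this operator is a contracting homotopy of the kernel. Hence $C_\infty\to C_0=C$ is a quasi-isomorphism.

*Step 3: the cohomology of $C_\infty$.* This complex is the diagonal of the bicosimplicial space $\operatorname{Hom}(B_0^{\otimes a},\mathcal U^{\otimes b})$. We have $B_0=\operatorname{Sym}W_0$ with $W_0=W\oplus K(t-1)$, so the bar complex of $B_0$ has homology $\Lambda W_0$. The cobar complex of $\mathcal U$ has cohomology $\Lambda\mathfrak a$. Indeed, this holds for the associated graded coalgebra, and the elements of $\Lambda^b\mathfrak a\subset\mathcal U^{\otimes b}$ are cocycles. By the Eilenberg–Zilber theorem,
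$$H^n(C)=\bigoplus_{a+b=n}\operatorname{Hom}(\Lambda^aW_0,\Lambda^b\mathfrak a).$$
Let $\bar b\in W_0$ denote the linear part of $b\in B_0$. For $\Phi$ in one of these summands, consider the cochain
$$(b_1,\dots,b_n)\mapsto1^{\otimes a}\otimes\Phi(\bar b_1,\dots,\bar b_a)\,\chi(b_{a+1}\cdots b_n).$$
This cochain and all its permutations satisfy the Leibniz rule in each argument, so they are cocycles. The shuffle map takes their alternating sum to a non-zero multiple of $\Phi$.

Thus every class in $H^n(C)$ has a skew-symmetric representative, which lies in $C_{(n)}$. Consequently $H^n(C_{(1)})=0$ for $n\ge2$, and $H^1(C_{(1)})=\mathfrak a\oplus W_0^*=Z$. ∎

**Proposition 3.3.** *The natural map from $(\mathfrak g\oplus K\varpi)[-1]$ to the total complex of $\mathcal N$ is a quasi-isomorphism.*

*Proof.* The double complex lies in the first quadrant. By Lemma 3.2 it suffices to show that $\mathfrak g\oplus K\varpi\to Z$ is a quasi-isomorphism for the internal differential.

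Let $\operatorname{Der}(\Theta,K)=\operatorname{Der}K\oplus W^*$ be the complex of derivations at $\chi$ which are linear over the second copy of $K$. By the description of $Z$, every $\varphi\in Z$ has a *symbol* $\sigma_\varphi\in\operatorname{Der}(\Theta,K)$, defined by
$$\varphi(x\theta)=\chi(\theta)\varphi(x)+\sigma_\varphi(\theta)\,x,\qquad x\in U,\ \theta\in\Theta.$$
Since $dx=0$, the symbol is a chain map. It equals $\rho$ on $\mathfrak a$, zero on $\varpi$, and the identity on $W^*$. So we have an exact sequence of complexes
$$0\to\mathfrak g\oplus K\varpi\to Z\to\operatorname{Der}(\Theta,K)\to0.$$
The algebra $K\otimes_{\mathbb Q}K$ is a filtered union of smooth $K$-algebras, and $\Theta$ is a free extension of it which resolves $K$. Hence $\operatorname{Der}(\Theta,K)$ computes the André–Quillen cohomology of $K$ over $K$ (see [Q]), which is zero. ∎

## 4. Construction of a Lie algebra with a given deformation complex

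**4.1. Proposition 4.1.** *Let $\mathfrak g$ be the isotropy algebra of a transitive algebroid concentrated in degrees $\ge0$. Then $\mathfrak g$ acts by derivations on a DGLA $\widetilde L$ whose cohomology is an acyclic Lie algebra in degree $0$, in such a way that $H^*(\widetilde L;\mathfrak g\ltimes\widetilde L)=0$.*

*Proof.* Apply Section 2 to the category of 3.1. Since $N$ is exact, we obtain quasi-isomorphisms
$$L'=\mathfrak s\ltimes N\widetilde U\ \longrightarrow\ L=\mathfrak s\ltimes NU\ \longrightarrow\ \widetilde L=\mathfrak s\ltimes NG.$$
For $n\ge1$ the central element $1\in\mathfrak s$ acts invertibly on $\Lambda^nNU$. Hence $H^*(L;K)=H^*(\mathfrak s;K)=K$.

Let $\mathfrak g$ act on $\widetilde L$ through $G$, and by zero on $\mathfrak s$. Put $\mathfrak e=\mathfrak g\ltimes\widetilde L$. We must show that $C(L';\mathfrak e)$ is exact.

Filter this complex by the number of arguments from $N\widetilde U$. The filtration is complete, and its quotients are the complexes $C(\mathfrak s;\operatorname{Hom}(\Lambda^nN\widetilde U,\mathfrak e))$. Their coefficients lie in degrees $\ge0$. As an $\mathfrak s$-module, $\mathfrak e=\mathfrak g\oplus\mathfrak s\oplus NG$.

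For $n=0$ the summand $NG$ contributes nothing, because of the central element. By Lemma 2.2, the coefficients have no higher cohomology, and their invariants are $\mathfrak g\oplus K\cdot1$.

For $n\ge1$ the summand $\mathfrak g\oplus\mathfrak s$ contributes nothing, for the same reason. By Proposition 2.3 and (3), the coefficients have no higher cohomology, and their invariants are $\mathcal N^n$.

Thus $C(L';\mathfrak e)$ is quasi-isomorphic to its subcomplex of cochains relative to $\mathfrak s$, which is the total complex of
$$\mathfrak g\oplus K\cdot1\to\mathcal N^1\to\mathcal N^2\to\cdots.$$
Up to sign, the first arrow is the action of $\mathfrak g$ together with $1\mapsto\varpi$. By Proposition 3.3 this complex is exact. ∎

**4.2.** To treat negative degrees, we divide by an acyclic ideal. The Lie algebra $\mathfrak l$ in the next proof is a current algebra of the type studied in [AS].

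**Lemma 4.2.** *Let $\mathfrak g$ be the isotropy algebra of a transitive algebroid $\mathfrak a$, and let $H^i(\mathfrak g)=0$ for $i<-1$. Then there are a quasi-isomorphism $\mathfrak p\to\mathfrak h_+$ and an ideal $\mathfrak i\subset\mathfrak p$ such that*

(i) *$\mathfrak h_+$ is the isotropy algebra of a transitive algebroid concentrated in degrees $\ge0$;*

(ii) *$\mathfrak p/\mathfrak i\simeq\mathfrak g$;*

(iii) *the cohomology of $\mathfrak i$ is an acyclic Lie algebra in degree $0$.*

*Proof.* Let $\Omega$ be the de Rham algebra of $\mathbb Q[y_1,y_2,\dots]$. Let $\mathfrak w$ be the DGLA spanned by the contractions $\iota_\xi$ and the Lie derivatives $d\iota_\xi$, where $\xi$ runs over the polynomial vector fields with finitely many terms. It is an exact complex. Put
$$\mathfrak h=(\mathfrak w\otimes_{\mathbb Q}K)\ltimes(\Omega\otimes_{\mathbb Q}\mathfrak g).$$
The inclusion $\mathfrak g\to\mathfrak h$ is a quasi-isomorphism. The algebroid $\mathfrak a$ acts on $\mathfrak h$ through its actions on $K$ and on $\mathfrak g$. The quotient of $\mathfrak a\ltimes\mathfrak h$ by the ideal $\{(g,-g):g\in\mathfrak g\}$ is a transitive algebroid with isotropy algebra $\mathfrak h$. Its part of degrees $\ge0$ has isotropy algebra $\mathfrak h_+=\mathfrak h^{\ge0}$.

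Let $\mathfrak p=\{c\in\mathfrak h[t,dt]:c(0)\in\mathfrak h_+\}$. Evaluation at $0$ is a quasi-isomorphism $\mathfrak p\to\mathfrak h_+$. Evaluation at $1$ is a surjection $\mathfrak p\to\mathfrak h$; let $\mathfrak i$ be its kernel. This gives (i) and (ii).

We have $H^j(\mathfrak i)=H^{j-1}(\mathfrak h/\mathfrak h_+)$. So the only cohomology of $\mathfrak i$ is $\mathfrak l=H^0(\mathfrak i)$, and there is an exact sequence
$$\cdots\to\mathfrak h^{-3}\to\mathfrak h^{-2}\to\mathfrak h^{-1}\to\mathfrak l\to0.\tag{5}$$
Let $T$ be the abelian Lie algebra spanned over $K$ by the fields $\partial_i=\partial/\partial y_i$. It acts on (5) by Lie derivatives. For $\xi\in T$ we have
$$d\iota_\xi=d(t\iota_\xi)+d((1-t)\iota_\xi).$$
The first summand is a coboundary in $\mathfrak p$. The second summands are pairwise commuting cocycles of $\mathfrak i$. Hence $T$ acts on $\mathfrak l$ through a homomorphism $T\to\mathfrak l$. It follows that $T\ltimes\mathfrak l\cong T\times\mathfrak l$, compatibly with the projections to $T$.

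Put $O=K[y_1,y_2,\dots]$. Then $H_*(T;O)=0$, since for the first $m$ variables the homology is concentrated in degree $m$. Let $Y$ be a $T$-module in which each vector is killed by all but finitely many monomials in the $\partial_i$. The operator $\exp(\sum y_i\otimes\partial_i)$ identifies $O\otimes Y$ with a sum of copies of $O$, so $H_*(T;O\otimes Y)=0$.

Each $\mathfrak h^j$ is a sum of copies of $O$. By (5), $H_*(T;\mathfrak l\otimes Y)=0$. Taking for $Y$ the tensor powers of $\mathfrak l$, we get $H_*(T;\Lambda^n\mathfrak l)=0$ for all $n\ge1$. Therefore $T\ltimes\mathfrak l\to T$ is a homology isomorphism. By the Künneth formula, $\mathfrak l$ is acyclic. ∎

**4.3. Theorem 4.3.** *Let $K$ be any field of characteristic $0$, and let $\mathfrak g$ be a DGLA over $K$. There is a Lie algebra $L$ over $K$ with $\mathcal D(L)\simeq\mathfrak g$ if and only if $H^i(\mathfrak g)=0$ for $i<-1$ and $\mathfrak g$ is quasi-isomorphic to the isotropy algebra of a transitive algebroid. In this case $L$ can be chosen acyclic.*

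*Proof.* The conditions are necessary by Proposition 1.2 and because $\mathcal D(L)$ lies in degrees $\ge-1$.

Conversely, take $\mathfrak i\subset\mathfrak p\to\mathfrak h_+$ from Lemma 4.2, and take $\widetilde L$ from Proposition 4.1 applied to $\mathfrak h_+$. Put $\mathfrak e=\mathfrak p\ltimes\widetilde L$ and $\mathfrak j=\mathfrak i\ltimes\widetilde L$. The cohomology of $\mathfrak j$ is a Lie algebra $L$ in degree $0$. It is an extension of acyclic Lie algebras, hence acyclic. Furthermore,
$$H^*(\widetilde L;\mathfrak e)=H^*(\widetilde L;\mathfrak h_+\ltimes\widetilde L)=0.$$
Since $\widetilde L$ is an ideal of $\mathfrak j$, we get $H^*(\mathfrak j;\mathfrak e)=0$. Lemma 1.3 gives $\mathcal D(L)\simeq\mathfrak p/\mathfrak i\simeq\mathfrak g$. ∎

## 5. Bases of miniversal deformations

**5.1.** A formal deformation $\eta$ of $L$ with base $R$ is *miniversal* if every formal deformation with base $A$ is equivalent to the push-out of $\eta$ along a homomorphism $R\to A$, and this homomorphism is unique when $\mathfrak m_A^2=0$ ([FiFu], Definition 1.11).

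The base is unique up to isomorphism. It is the hull [Sch] of the functor $\operatorname{Def}_L$ of equivalence classes of deformations over Artinian local algebras. This is the functor of Maurer–Cartan elements of $\mathcal D(L)$ modulo gauge equivalence, and quasi-isomorphic DGLAs have isomorphic functors [GoM], [M].

**Proposition 5.1.** *Let $\dim H^2(L;L)<\infty$, and let $R$ be the base of the miniversal deformation $\eta$ of $L$. Then every $D\in\operatorname{Der}K$ extends to a derivation of $R$.*

*Proof.* Let $R'$ be the ring $R[\varepsilon]/(\varepsilon^2)$, made into a $K$-algebra by $\lambda\mapsto\lambda+\varepsilon D(\lambda)$. The projection $p\colon R'\to R$ is $K$-linear. Fix a basis of $L$. The structure constants of $\eta$, regarded as elements of $R'$, define a formal deformation $\eta'$ of $L$ with $p_*\eta'=\eta$.

Let $\varphi\colon R\to R'$ induce $\eta'$. Then $\psi=p\varphi$ induces $\eta$ from itself. By the uniqueness condition, $\psi$ is the identity modulo $\mathfrak m^2$, so it is an automorphism. The $K$-algebra homomorphism $\varphi\psi^{-1}$ has the form $r\mapsto r+\varepsilon\widetilde D(r)$, and $\widetilde D$ is the required derivation. ∎

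**5.2.** We need an explicit form of a lemma of Zariski [Z].

**Lemma 5.2.** *Let $R\supset\mathbb Q$ be a complete Noetherian local ring. Let $\partial_1,\dots,\partial_d$ be derivations of $R$, and let $s_1,\dots,s_d\in\mathfrak m$ be such that $\det(\partial_is_j)$ is a unit. Then*
$$\Phi\colon R\to(R/(s))[[u_1,\dots,u_d]],\qquad\Phi(r)=e^{u_1\partial_1}\cdots e^{u_d\partial_d}r\bmod(s),$$
*is a ring isomorphism.*

*Proof.* The map $\Phi$ is a homomorphism and takes the ideal $(s)$ into $(u)$. Consider
$$(R/(s))[S_1,\dots,S_d]\to\operatorname{gr}_{(s)}R\to(R/(s))[u_1,\dots,u_d].$$
The first map is onto. The composite is the isomorphism $S_j\mapsto\sum_i(\partial_is_j)u_i$. So $\operatorname{gr}\Phi$ is bijective, and by completeness so is $\Phi$. ∎

**5.3. Theorem 5.3.** *Let $K$ be any field of characteristic $0$, let $R$ be an algebra (1), and let $q\ge0$ be an integer. The following are equivalent.*

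(a) *There is a Lie algebra $L$ over $K$ with $\dim H^2(L;L)=n$ and $\dim H^3(L;L)=q$ whose miniversal deformation has base $R$.*

(b) *The ideal $I$ can be generated by $q$ elements, and every derivation of $K$ extends to $R$.*

*Proof.* Proposition 5.1 and [FiFu], Proposition 7.2, show that (a) implies (b). Assume (b), and put $\mu=\dim I/\mathfrak mI\le q$.

Suppose first that every $K$-linear derivation of $R$ has its image in $\mathfrak m$. Let $R^\vee$ be the continuous dual coalgebra of $R$. Let $\mathfrak h$ be the free graded Lie algebra on $R^\vee$ placed in degree $1$, with the differential $d_0$ dual to the multiplication of $R$. Its Maurer–Cartan elements are the multiplicative functionals. The augmentation $\chi\colon R\to K$ is one of them.

Let $\mathfrak d$ be the space of derivations of $R$ which map $K$ into $K$. They are continuous, and they act on $R^\vee$ by
$$(D\varphi)(r)=D(\varphi(r))-\varphi(Dr).$$
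This action extends to $\mathfrak h$ and commutes with $d_0$. By (b), $\mathfrak d\ltimes\mathfrak h$ with the differential $d=d_0+[\chi,\cdot\,]$ is a transitive algebroid. Its isotropy algebra is $\mathfrak g=\operatorname{Der}_K(R)\ltimes\mathfrak h$.

For an Artinian algebra $A$, an element $\varphi\in\mathfrak g^1\otimes\mathfrak m_A$ satisfies the Maurer–Cartan equation exactly when $\chi+\varphi\colon R\to A$ is a homomorphism. Thus the Maurer–Cartan functor is $\operatorname{Hom}(R,-)$. Its map to the gauge classes is always smooth. It is bijective on tangent spaces, because $d\colon\mathfrak g^0\to\mathfrak g^1$ is the map $D\mapsto\pm\chi\circ D$, which is zero. So $R$ is the hull.

On $\mathfrak h$, the differential $d$ is the Hochschild differential, and $\mathfrak h^2$ is the space of continuous symmetric bilinear forms on $R$. Put $I_m=I+\mathfrak m^m$. By Harrison's theorem ([Harr]; [FiFu], Proposition 2.7) and the Artin–Rees lemma,
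$$H^2(\mathfrak g)=\varinjlim H^2_{\rm Harr}(R/\mathfrak m^m;K)=\varinjlim(I_m/\mathfrak mI_m)^*=(I/\mathfrak mI)^*.$$

Now let $R$ be arbitrary. Repeated use of Lemma 5.2 with $K$-linear derivations gives $R=R'[[u_1,\dots,u_s]]$, where all $K$-linear derivations of $R'$ have their image in the maximal ideal. The algebra $R'$ has the same number $\mu$ of relations. It is a retract of $R$, so all derivations of $K$ extend to it. Construct $\mathfrak g$ for $R'$ and add the abelian direct summand $K^s[-1]\oplus K^{q-\mu}[-2]$, on which the algebroid acts coordinatewise through $\rho$. The resulting isotropy algebra has hull $R$, and its $H^1$ and $H^2$ have dimensions $n$ and $q$. Theorem 4.3 gives (a). ∎

## 6. Equations of the base over an algebraically closed field

**6.1.** Let $\tau_1,\dots,\tau_d\in K$ be algebraically independent over $\mathbb Q$, where $d\ge0$. Let $k$ be the algebraic closure of $\mathbb Q(\tau)$ in $K$. An element $c\in k$ is an algebraic function of $\tau$, and it has the Taylor series
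$$c(\tau+u)=\exp\Bigl(\sum u_i\,\partial/\partial\tau_i\Bigr)c\in k[[u_1,\dots,u_d]].$$
For $f\in k[[x]]$, let $f(x;\tau+u)$ be the result of expanding every coefficient in this way.

**Theorem 6.1.** *Let $K$ be algebraically closed, and let $R$ be an algebra (1). The following are equivalent.*

(a) *$R$ is the base of the miniversal deformation of a Lie algebra over $K$.*

(b) *For some $\tau$ as above and some $f_1,\dots,f_q\in k[[x_1,\dots,x_r]]$ without constant terms,*
$$R\cong K[[x_1,\dots,x_r,u_1,\dots,u_d]]\big/\bigl(f_1(x;\tau+u),\dots,f_q(x;\tau+u)\bigr).$$

(c) *There is a locally finite Lie algebra $L$ of countable dimension with $\operatorname{Def}_L\cong\operatorname{Hom}(R,-)$.*

Clearly (c) implies (a). The other two implications are proved in 6.2 and 6.3.

**6.2.** *Proof that (a) implies (b).* Put $P=K[[x_1,\dots,x_n]]$, and write $R=P/(f)$ with $f\in P^q$. Let $\mathcal G$ be the group generated by the coordinate changes and $GL_q(P)$. It is an inverse limit of algebraic groups. Its Lie algebra consists of the operators $\sum a_i\partial/\partial x_i+M$ with $a_i\in\mathfrak m$ and $M\in M_q(P)$.

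Let $f^D$ be the result of applying a derivation $D$ to the coefficients of $f$. Then $D$ extends to $R$ exactly when
$$f^D=\sum a_i\,\partial f/\partial x_i+Mf\quad\text{for some }a_i\in P,\ M\in M_q(P).\tag{6}$$
It has an extension preserving $\mathfrak m$ exactly when $f^D\in(\operatorname{Lie}\mathcal G)f$.

We normalize the homogeneous components $f_m$ of $f$ one at a time. Suppose that the components of degree $<m$ have been fixed, and let $\mathcal G_m$ be the stabilizer of $f$ modulo $\mathfrak m^m$. The components of degree $m$ of the elements of $\mathcal G_mf$ form a smooth variety $Y_m$, an orbit of an algebraic group. Some of the monomial coefficients define a map $Y_m\to K^{\dim Y_m}$ which is étale on a non-empty open set. The image of this set is open, so it contains a rational point. Move $f$ by $\mathcal G_m$ so that $f_m$ lies in this open set and the selected coefficients are rational.

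The limit of this process lies in the original orbit. Indeed, the elements of $\mathcal G$ taking the original $f$ to the limit modulo $\mathfrak m^m$ form a decreasing sequence of cosets. Their images in each algebraic quotient of $\mathcal G$ are closed, so they stabilize. The stable images form a surjective inverse system, whose limit is non-empty.

For the normalized $f$, the inclusion $f^D\in(\operatorname{Lie}\mathcal G)f$ forces $f^D=0$. Otherwise the lowest non-zero component $f^D_m$ would be tangent to $Y_m$ at $f_m$ and would have all its selected coefficients zero, contrary to étaleness.

Let $k\subset K$ be the algebraic closure of the field generated by the coefficients of $f$. Put $R_0=k[[x]]/(f)$. Every $D\in\operatorname{Der}k$ extends to $K$, and hence to $R$ by Proposition 5.1. Applying a $k$-linear projection $K\to k$ to (6), we see that $D$ extends to $R_0$. By the normalization, if $D\ne0$ then no extension preserves $\mathfrak m$.

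Choose a transcendence basis $(\tau_i)$ of $k$ and extensions $\partial_i$ of $\partial/\partial\tau_i$ to $R_0$. By the last remark, the functionals $\mathfrak m/\mathfrak m^2\to k$ induced by the $\partial_i$ are linearly independent. So their number $d$ is finite, and there are $s_j\in\mathfrak m$ with $\partial_is_j\equiv\delta_{ij}$ modulo $\mathfrak m$.

Write $R_0/(s)=k[[x_1,\dots,x_r]]/(g)$ in new variables. Lemma 5.2 gives a ring isomorphism $R_0\to k[[x,u]]/(g)$ which takes $c\in k$ to $c(\tau+u)$. Compose it with the automorphism of $k[[x,u]]$ given by $c\mapsto c(\tau+u)$, $x\mapsto x$, $u\mapsto-u$. This automorphism takes $c(\tau+u)$ to $c$. We obtain a $k$-linear isomorphism
$$R_0\cong k[[x,u]]/(g(x;\tau+u)).$$
Extending scalars to $K$ gives (b). ∎

The proof shows that $d\le\dim R$. Hence:

**Corollary 6.2.** *Over an algebraically closed field, a miniversal base $R$ of the form (1) is defined over a subfield of transcendence degree at most $\dim R$ over $\mathbb Q$. An Artinian algebra (1) is a miniversal base if and only if it is defined over $\overline{\mathbb Q}$.*

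**6.3.** *Proof that (b) implies (c).* The Lie algebra below is a relative of the Lie poset algebras of [CG]. The passage to invariant brackets is analogous to the reduction theorem of [CP]. Throughout, $A$ is an Artinian local $K$-algebra with residue field $K$.

*Step 1: a countable ring.* Put $R_1=k[[x]]/(f)$. Choose a countable subring $\mathcal O\subset R_1$ which contains $k$ and the $x_i$ and satisfies $\mathcal O\cap\mathfrak m^m=(x)^m\mathcal O$ for all $m$. It is obtained by adjoining the necessary coefficients in countably many rounds. Then $\mathcal O/(x)^m=R_1/\mathfrak m^m$.

Let $\chi\colon\mathcal O\to k\subset K$ be the residue map. A ring homomorphism $\mathcal O\to A$ lifting $\chi$ factors through some $R_1/\mathfrak m^m$. On $k$ it has the form $c\mapsto c(\tau+u)$ for unique $u_i\in\mathfrak m_A$, because $k$ is separable algebraic over $\mathbb Q(\tau)$. The images of the $x_i$ are subject only to $f(x;\tau+u)=0$. So the lifts of $\chi$ correspond bijectively to the elements of $\operatorname{Hom}(R,A)$.

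*Step 2: a diagram.* Let $\mathcal C$ be the category of the $\mathcal O$-modules $\mathcal O^m$, $m\ge0$. Let $M$ be the diagram $\mathcal O^m\mapsto K^m$ defined by $\chi$. A deformation of a diagram over $A$ means a lift to a functor with values in free $A$-modules. By Nakayama's lemma, a deformation of $M$ preserves finite direct sums, so it is additive. Therefore the isomorphism classes of deformations of $M$ are the lifts of $\chi$.

Take $\pi\colon\Pi\to\mathcal C$ from 2.1. The poset $\Pi$ is countable. By Lemma 2.1, $\pi^*$ is fully faithful and its image is closed under extensions. A deformation of $\pi^*M$ is an iterated extension of copies of $\pi^*M$. Hence $M$ and $\pi^*M$ have the same deformations.

*Step 3: the Lie algebra.* Adjoin a least element $*$ to $\Pi$. Put $E_{pq}=K$ for $p<q$ in $\Pi$, and $E_{*p}=M(\pi p)$. There are obvious associative compositions $E_{vw}\otimes E_{uv}\to E_{uw}$. Take a copy $V_v$ of $K^4$ for each $v\in\Pi\cup\{*\}$, and set
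$$\mathfrak r=\bigoplus_v\mathfrak{sl}(V_v),\qquad\mathfrak n=\bigoplus_{v<w}\operatorname{Hom}(V_v,V_w)\otimes E_{vw},\qquad L=\mathfrak r\ltimes\mathfrak n,$$
with the commutator bracket. This Lie algebra is locally finite and has countable dimension. Deformations of $\pi^*M$ give deformations of $L$, so we have a natural map
$$\operatorname{Hom}(R,A)\to\operatorname{Def}_L(A).\tag{7}$$

*Step 4: the map (7) is onto.* For a finite set $J$ of vertices, put $\mathfrak r_J=\bigoplus_{v\in J}\mathfrak{sl}(V_v)$. For a locally finite $\mathfrak r$-module $Y$, Whitehead's lemmas and the Milnor exact sequence give
$$H^2(\mathfrak r;Y)=0,\qquad H^1(\mathfrak r;Y)={\varprojlim}^1\,Y^{\mathfrak r_J}.$$
For $Y=\operatorname{Hom}(\operatorname{Hom}(V_v,V_w),L)$, the space $Y^{\mathfrak r_J}$ is independent of $J$ once $v,w\in J$. Hence $H^2(\mathfrak r;L)=0$ and $\operatorname{Ext}^1_{\mathfrak r}(\mathfrak n,L)=0$. In any deformation we can therefore lift $\mathfrak r$ as a subalgebra, and then $\mathfrak n$ as an $\mathfrak r$-submodule. So, up to equivalence, only the bracket $\Lambda^2\mathfrak n\to A\otimes L$ is deformed, and it stays $\mathfrak r$-equivariant.

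Consider the characters of the centres of the groups $SL(V_v)$. They show that a non-zero equivariant map
$$\operatorname{Hom}(V_v,V_w)\otimes\operatorname{Hom}(V_{v'},V_{w'})\to L$$
exists only if $w=v'$ or $w'=v$, and it then factors through composition. Thus the deformed bracket is the commutator for deformed compositions of the modules $A\otimes E_{vw}$. The Jacobi identity says that these compositions are associative.

The compositions inside $\Pi$ form a $2$-cocycle with values in $1+\mathfrak m_A$. Since $H^2(\Pi;K)=0$, a rescaling makes this cocycle trivial. The remaining compositions form a deformation of $\pi^*M$.

*Step 5: the map (7) is injective.* Consider an equivalence between two deformations in its image. Since $H^1(\mathfrak r_J;L)=0$, we can compose it with some $\exp\operatorname{ad}y$, $y\in\mathfrak m_A\otimes L$, so that it fixes $\mathfrak r_J$ pointwise. It then induces automorphisms of the modules $A\otimes E_{vw}$, $v,w\in J$, which intertwine the two systems of compositions.

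The centralizer of $\mathfrak r_J$ is spanned by the summands involving no vertex of $J$, and it commutes with the summands having both vertices in $J$. So these automorphisms depend neither on $y$ nor on $J$, and they are defined for all $v<w$. Since $H^1(\Pi;K)=0$, they can be rescaled to be the identity for $v,w\in\Pi$. They then give an isomorphism between the two deformations of $\pi^*M$. By Steps 1 and 2, the two homomorphisms $R\to A$ coincide. ∎

## 7. Example: Families of lines in the plane

**7.1.** Let $K=\mathbb C$. Take series $\gamma_1,\dots,\gamma_m\in\mathbb C[[u]]$ whose constant terms are distinct and different from $0$ and $1$. Put
$$f=xy(x-y)\prod_{j=1}^m\bigl(x-\gamma_j(u)y\bigr),\qquad R=\mathbb C[[x,y,u]]/(f).$$

**Proposition 7.1.** *The algebra $R$ is the miniversal base of a complex Lie algebra if and only if for every $D\in\operatorname{Der}\mathbb C$ there is $c\in\mathbb C[[u]]$ with $\gamma_j^D=c\,\gamma_j'$ for all $j$. In this case the Lie algebra can be chosen with $\dim H^2=3$ and $\dim H^3=1$.*

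*Proof.* If $c$ exists, then $D-c\,\partial/\partial u$ kills $f$, and Theorem 5.3 applies.

Conversely, take the part of (6) of degree $m+3$ in $x,y$. It reads $f^D-c\,\partial f/\partial u=\xi f$, where $c\in\mathbb C[[u]]$ and $\xi$ is a linear vector field in $x,y$ over $\mathbb C[[u]]$. (Multiples of $f$ are absorbed into $\xi$ by Euler's formula.) The left side is divisible by $xy(x-y)$. So $\xi$ preserves three distinct lines and is a scalar. Dividing by $f$ and comparing the poles along $x=\gamma_jy$ gives $\gamma_j^D=c\,\gamma_j'$. ∎

**7.2.** We list three cases.

* For $m=1$ and a constant $\gamma_1=\lambda$, the algebra $R$ is a base exactly when $\lambda$ is an algebraic number.
* For $m=1$ and $\gamma_1=\lambda+u$, it is a base for every $\lambda\ne0,1$. If $\lambda$ is transcendental, this base is not defined over $\overline{\mathbb Q}$, since its tangent cone consists of four planes with cross-ratio $\lambda$.
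* For $m=2$, $\gamma_1=\lambda+u$ and $\gamma_2=4e^u$, it is a base exactly when $\lambda$ is algebraic. For $\lambda=3$ this is Whitney's germ [W], which is not isomorphic to an algebraic one.
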